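# Covariance estimation with missing observations: short proofs and a sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lounici's oracle inequalities for nuclear-norm penalized covariance estimation with missing observations. The estimator is a projection onto the positive-semidefinite cone, and the Frobenius bound follows by counting the positive eigenvalues of one matrix. The rank term comes with constant $1$, which is optimal. The smaller constant printed in the original statement is incorrect, and we determine when it is valid. We also give short proofs of the accompanying deviation inequality and minimax lower bounds.

## 1. Introduction

Consider independent copies $X_1,\dots,X_n$ of a centered random vector $X\in\mathbb R^p$ with covariance matrix $\Sigma\ne0$. Each coordinate is revealed with a known probability $\delta\in(0,1]$, so that the data are
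$$Y_i^{(j)}=\delta_{i,j}X_i^{(j)},\qquad 1\le i\le n,\ 1\le j\le p,$$
where the $\delta_{i,j}$ are i.i.d. Bernoulli$(\delta)$ variables independent of the $X_i$. Lounici [11] corrects the bias due to the masks by setting
$$\tilde\Sigma_n=\frac1n\sum_{i=1}^nZ_i,\qquad Z_i=\delta^{-2}\big[Y_iY_i^\top-(1-\delta)\operatorname{diag}(Y_iY_i^\top)\big],\tag{1.1}$$
so that $\mathbb EZ_i=\Sigma$. He then estimates $\Sigma$ by
$$\hat\Sigma^\lambda=\operatorname*{argmin}_{S\in\mathcal S_p}\ \|\tilde\Sigma_n-S\|_2^2+\lambda\|S\|_1,\tag{1.2}$$
where $\mathcal S_p$ is the cone of symmetric positive-semidefinite $p\times p$ matrices and $\lambda>0$.

The main result of [11], its Theorem 1, bounds the Frobenius and spectral errors of (1.2) when $\lambda\ge2\|\tilde\Sigma_n-\Sigma\|_\infty$. Its proof follows Koltchinskii, Lounici and Tsybakov [9]. It describes the subdifferential of the nuclear norm, uses its monotonicity, chooses a particular subgradient, and splits the error into blocks along the range of the oracle. The later treatments that we know of repeat this argument or quote its conclusion; see for instance [7, 10].

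From [9] we keep only the first step, the first-order optimality condition. On $\mathcal S_p$ the penalty is linear, and it can be absorbed into the noise, which thereby becomes positive-semidefinite. Only the positive eigenvalues of $S-\hat\Sigma^\lambda$ then matter, and there are at most $\operatorname{rank}(S)$ of them. No subgradient or block decomposition is needed. The use of positivity in place of the nuclear norm, and the counting of eigenvalue signs, are familiar from quantum tomography [3, 6]. We have not found the present argument or its sharp constant in the literature.

One correction is necessary. In [11] the term $\lambda^2\operatorname{rank}(S)$ carries the constant $(1+\sqrt2)^2/8\approx0.73$, and with this constant the theorem is false (Section 3). A factor $2$ is lost in its proof, and restoring it gives $(1+\sqrt2)^2/4\approx1.46$. We obtain the best possible constant, $1$, under the original hypothesis. We also recover the printed constant when $\lambda\ge2\sqrt2\,\|\tilde\Sigma_n-\Sigma\|_\infty$.

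To choose $\lambda$ one must bound $\|\tilde\Sigma_n-\Sigma\|_\infty$. In [11] this is done by treating the diagonal and off-diagonal parts separately and truncating the observations, which costs a factor $\log n$. Klochkov and Zhivotovskiy [8] replace the dimension by the effective rank inside the logarithm, also by truncation and also with a factor $\log n$. Abdalla [1] removes all logarithms, for a different estimator. We check Bernstein's moment condition directly for $Z_i-\Sigma$, with neither splitting nor truncation. The closest precedents are Bunea and Xiao [2], who use a Bernstein inequality for unbounded matrices when $\delta=1$, and Dasarathy, Gattani and Jain [4], who compute the conditional second moment of the whole matrix $Z_i$ for bounded vectors.

Section 2 fixes notation and recalls the matrix Bernstein inequality. The upper bounds are stated in Section 3 and the lower bounds in Section 4. The proofs are collected in Section 5, and that of the main theorem (Section 5.1) is independent of the others. Statement numbers for [11] refer to its arXiv version.

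## 2. Tools and definitions

We write $|x|_2$ for the Euclidean norm of a vector, and $\|A\|_1$, $\|A\|_2$, $\|A\|_\infty$ for the nuclear, Frobenius and spectral norms of a matrix. We set $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. The effective rank of $\Sigma$ is $\mathbf r(\Sigma)=\operatorname{tr}(\Sigma)/\|\Sigma\|_\infty\ge1$.

For symmetric matrices, $A\preceq B$ means $B-A\in\mathcal S_p$, and $\sigma_1(A)\ge\dots\ge\sigma_p(A)$ are the eigenvalues of $A$. We use two textbook facts.

1. If $A\preceq B$, then $\sigma_j(A)\le\sigma_j(B)$ for every $j$.
2. Let $A=A_+-A_-$ be the spectral decomposition of $A$ into positive and negative parts. Then $A_+$ is the Frobenius projection of $A$ onto $\mathcal S_p$, and $\langle A-A_+,S-A_+\rangle=-\langle A_-,S\rangle\le0$ for all $S\in\mathcal S_p$.

For a real random variable $V$, let $\|V\|_{L_k}=(\mathbb E|V|^k)^{1/k}$ and $\|V\|_{\psi_2}=\inf\{a>0:\mathbb Ee^{V^2/a^2}\le2\}$.

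The following form of Bernstein's inequality is Theorem 6.2 of Tropp [13], applied to $W_i$ and to $-W_i$.

**Proposition 1.** *Let $W,W_1,\dots,W_n$ be i.i.d. centered symmetric $d\times d$ matrices with $\|\mathbb EW^k\|_\infty\le\frac{k!}2vb^{k-2}$ for all integers $k\ge2$. Let $t>0$ and $s=t+\log(2d)$. With probability at least $1-e^{-t}$,*
$$\Big\|\frac1n\sum_{i=1}^nW_i\Big\|_\infty\le\sqrt{\frac{2vs}n}+\frac{2bs}n.$$

## 3. Oracle inequalities

The main result is deterministic and requires no tail assumption.

**Theorem 1.** *Put $\mu=\lambda/2+\|\tilde\Sigma_n-\Sigma\|_\infty$. On the event $\lambda\ge2\|\tilde\Sigma_n-\Sigma\|_\infty$ we have $\mu\le\lambda$,*
$$\|\hat\Sigma^\lambda-\Sigma\|_2^2\le\inf_{S\in\mathcal S_p}\Big\{\|S-\Sigma\|_2^2+\min\big\{2\mu\|S\|_1,\ \mu^2\operatorname{rank}(S)\big\}\Big\},\tag{3.1}$$
*and*
$$\|\hat\Sigma^\lambda-\Sigma\|_\infty\le\mu.\tag{3.2}$$

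Replacing $\mu$ by $\lambda$ gives Theorem 1 of [11], with constant $1$ in the rank term. We add three remarks.

1. *No smaller constant is possible.* Take $p=2$, $n=\delta=\lambda=1$ and $X=(\xi,0)^\top$ with $\xi$ standard normal. On the event $1/2\le\xi^2\le1$ the hypothesis on $\lambda$ holds, and
$$\hat\Sigma^\lambda=(\xi^2-\tfrac12)\Sigma,\qquad\|\hat\Sigma^\lambda-\Sigma\|_2^2=(\tfrac32-\xi^2)^2.$$
This error exceeds any given $\kappa<1$ with positive probability. An oracle inequality with rank term $\kappa\lambda^2\operatorname{rank}(S)$, evaluated at $S=\Sigma$, would bound it by $\kappa$. In particular, $\kappa=(1+\sqrt2)^2/8$ fails.

2. *The printed constant holds on a smaller event.* We have $\mu^2\le(1+\sqrt2)^2\lambda^2/8$ if and only if $\lambda\ge2\sqrt2\,\|\tilde\Sigma_n-\Sigma\|_\infty$. On that event (3.1) gives the inequality of [11] exactly as printed.

3. *As a matrix inequality, (3.1) is attained for every $\Sigma$.* Keeping in $S$ only the eigenvalues of $\Sigma$ above $\mu$ gives
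$$\|\hat\Sigma^\lambda-\Sigma\|_2^2\le\sum_{j=1}^p\min\{\sigma_j(\Sigma),\mu\}^2.$$
Equality holds when $\tilde\Sigma_n=\Sigma-\eta I$ with $0\le\eta\le\lambda/2$, since then $\hat\Sigma^\lambda=(\Sigma-\mu I)_+$.

To tune $\lambda$, we adopt the tail condition of [11].

**Assumption 1.** *There is $c_1>0$ such that $c_1\|\langle X,u\rangle\|_{\psi_2}^2\le u^\top\Sigma u$ for all $u\in\mathbb R^p$.*

**Proposition 2.** *Let Assumption 1 hold, and write $\varphi(x)=\sqrt x+x$. For every $t>0$, each of the following inequalities holds with probability at least $1-e^{-t}$:*
$$\|\tilde\Sigma_n-\Sigma\|_\infty\le\frac{6\|\Sigma\|_\infty}{c_1}\,\varphi\Big(\frac{\mathbf r(\Sigma)\,(t+\log(2p))}{\delta^2n}\Big),\tag{3.3}$$
$$|\operatorname{tr}(\tilde\Sigma_n)-\operatorname{tr}(\Sigma)|\le\frac{4\operatorname{tr}(\Sigma)}{c_1\delta}\,\varphi\Big(\frac{t+\log2}n\Big).\tag{3.4}$$

For $t\ge1$, a union bound gives Proposition 3 of [11] without its extra factor $c_1\delta+t+\log n$. (The trace bound there omits the $\log2$, and so fails as $t\to0$ when $n=\delta=1$ and $|X|_2^2$ takes the values $1/2$ and $3/2$ with equal probability.) We deduce Corollary 1 of [11] under a weaker condition on the sample size, with $\log(2p)$ in place of $\log^2((2p)\vee n)$.

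**Corollary 1.** *Let Assumption 1 hold, and suppose that*
$$\rho:=\sqrt{\frac{\mathbf r(\Sigma)\log(2p)}{\delta^2n}}\le\frac{c_1}{24}.$$
*Fix $C\ge48/c_1$ and use the data-driven parameter*
$$\lambda=C\sqrt{\frac{\operatorname{tr}(\tilde\Sigma_n)\,\|\tilde\Sigma_n\|_\infty\log(2p)}{\delta^2n}}.$$
*With probability at least $1-1/(2p)$, we have $\|\hat\Sigma^\lambda-\Sigma\|_\infty\le\frac32C\|\Sigma\|_\infty\rho$ and*
$$\|\hat\Sigma^\lambda-\Sigma\|_2^2\le\inf_{S\in\mathcal S_p}\Big\{\|S-\Sigma\|_2^2+\tfrac94C^2\|\Sigma\|_\infty^2\,\rho^2\operatorname{rank}(S)\Big\}.$$

## 4. Lower bounds

For $1\le r\le p$, let $\mathcal P_r$ be the set of centered laws on $\mathbb R^p$ whose covariance matrix has effective rank at most $r$. The next statement is Theorem 2 of [11], with explicit constants. A spectral-norm lower bound under other conditions on $n,p,r$ is given in [12].

**Theorem 2.** *Let $n\ge r^2/\delta^2$ and $c=1/1152$. For every estimator $\hat\Sigma$ based on $Y_1,\dots,Y_n$, there is a law in $\mathcal P_r$, with covariance matrix $\Sigma$, under which*
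$$\|\hat\Sigma-\Sigma\|_2^2>c\|\Sigma\|_\infty^2\frac{\mathbf r(\Sigma)}{\delta^2n}\operatorname{rank}(\Sigma)\quad\text{and}\quad\|\hat\Sigma-\Sigma\|_\infty^2>c\|\Sigma\|_\infty^2\frac{\mathbf r(\Sigma)}{\delta^2n}\tag{4.1}$$
*hold together with probability at least $1-e^{-3/64}$. For $r\ge2$ this law can be taken Gaussian, with $\operatorname{rank}(\Sigma)=r$ and $\mathbf r(\Sigma)\ge8r/9$.*

## 5. Proofs

### 5.1. Proof of Theorem 1

Write $\hat\Sigma=\hat\Sigma^\lambda$ and $D=\frac\lambda2I-(\tilde\Sigma_n-\Sigma)$. The hypothesis gives $\mu\le\lambda$ and
$$0\preceq D\preceq\mu I.$$
Since $\|S\|_1=\langle I,S\rangle$ on $\mathcal S_p$, the criterion in (1.2) equals $\|\Sigma-D-S\|_2^2$ plus a term that does not depend on $S$. Hence $\hat\Sigma=(\Sigma-D)_+$.

*Spectral norm.* We have $\hat\Sigma-\Sigma=(\Sigma-D)_--D$. Both matrices on the right lie between $0$ and $\mu I$, the first because $\Sigma-D\succeq-\mu I$. This proves (3.2).

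*Frobenius norm.* Fix $S\in\mathcal S_p$, and let $H=S-\hat\Sigma$ have eigenvalues $h_1\ge\dots\ge h_p$. The projection inequality reads $\langle\Sigma-\hat\Sigma,H\rangle\le\langle D,H\rangle$. Therefore
$$\begin{aligned}\|\hat\Sigma-\Sigma\|_2^2-\|S-\Sigma\|_2^2&=2\langle\Sigma-\hat\Sigma,H\rangle-\|H\|_2^2\\&\le2\langle D,H\rangle-\|H\|_2^2\ \le\sum_{j:\,h_j>0}(2\mu h_j-h_j^2).\end{aligned}$$
The last step holds because, in an orthonormal eigenbasis of $H$, the diagonal entries of $D$ lie in $[0,\mu]$.

Now $H\preceq S$, so $h_j\le\sigma_j(S)$. The sum thus has at most $\operatorname{rank}(S)$ terms, and the $j$th is at most $\min\{2\mu\sigma_j(S),\mu^2\}$. This proves (3.1). ∎

### 5.2. Proof of Proposition 2

Assumption 1 and the inequality $x^k/k!\le e^x-1$ for $x\ge0$ give $\|\langle X,u\rangle^2\|_{L_k}\le(k!)^{1/k}c_1^{-1}u^\top\Sigma u$. The case $k=1$ shows that $c_1\le1$. Diagonalizing $M$ and using the triangle inequality in $L_k$, we get
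$$\|X^\top MX\|_{L_k}\le(k!)^{1/k}c_1^{-1}\operatorname{tr}(M\Sigma),\qquad M\in\mathcal S_p.\tag{5.1}$$

Let $Z$ be the matrix in (1.1) built from $X$ and a mask $(\delta_1,\dots,\delta_p)$. Put
$$W=Z-\Sigma,\qquad A=\delta^{-2}\big(|X|_2^2+\operatorname{tr}(\Sigma)\big).$$
By (1.1), $Z$ is a difference of two positive-semidefinite matrices of norm at most $\delta^{-2}|X|_2^2$, and $0\le\operatorname{tr}(Z)\le\delta^{-1}|X|_2^2$. Hence
$$\|W\|_\infty\le A,\qquad|\operatorname{tr}(W)|\le\delta A.$$

Fix a unit vector $u$. Let $M=\delta uu^\top+(1-\delta)\operatorname{diag}(uu^\top)$, a positive-semidefinite matrix of trace one, and let $B=X^\top MX+\|\Sigma\|_\infty$. The $j$th coordinate of $Zu$ is $\delta^{-1}\delta_jX^{(j)}T_j$, where
$$T_j=X^{(j)}u^{(j)}+\delta^{-1}\sum_{l\ne j}\delta_lX^{(l)}u^{(l)}.$$
Given $X$, the variable $T_j$ is independent of $\delta_j$, has mean $\langle X,u\rangle$, and has variance at most $(\delta^{-1}-1)\sum_l(X^{(l)}u^{(l)})^2$. Thus $\mathbb E(T_j^2\mid X)\le\delta^{-1}X^\top MX$. Summing over $j$, we obtain
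$$\mathbb E\big(|Wu|_2^2\mid X\big)\le2\,\mathbb E\big(|Zu|_2^2\mid X\big)+2\|\Sigma\|_\infty^2\le2\delta^{-2}|X|_2^2\,X^\top MX+2\|\Sigma\|_\infty^2\le2AB.$$

Set $b=2\operatorname{tr}(\Sigma)/(c_1\delta^2)$. By (5.1),
$$\|A\|_{L_k}\le(k!)^{1/k}b,\qquad\|B\|_{L_k}\le(k!)^{1/k}\,2\|\Sigma\|_\infty/c_1.$$
Since $A$ depends only on $X$, conditioning and Hölder's inequality give, for $k\ge2$,
$$|u^\top(\mathbb EW^k)u|\le\mathbb E\big(A^{k-2}|Wu|_2^2\big)\le2\,\mathbb E(A^{k-1}B)\le4\,k!\,b^{k-1}\|\Sigma\|_\infty/c_1.$$
Proposition 1 with $v=8b\|\Sigma\|_\infty/c_1$ now yields (3.3). Likewise $\mathbb E|\operatorname{tr}(W)|^k\le k!(\delta b)^k$, and Proposition 1 with $d=1$ and parameters $2(\delta b)^2$ and $\delta b$ yields (3.4). ∎

### 5.3. Proof of Corollary 1

Apply Proposition 2 with $t=\log(4p)$, so that $t+\log(2p)\le3\log(2p)$. The arguments of $\varphi$ in (3.3) and (3.4) are at most $3\rho^2$ and $3\delta^2\rho^2$ respectively. As $\rho\le1/24$, the corresponding values are at most $2\rho$ and $2\delta\rho$. With probability at least $1-1/(2p)$, therefore,
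$$\max\Big\{\frac{\|\tilde\Sigma_n-\Sigma\|_\infty}{\|\Sigma\|_\infty},\ \frac{|\operatorname{tr}(\tilde\Sigma_n)-\operatorname{tr}(\Sigma)|}{\operatorname{tr}(\Sigma)}\Big\}\le\frac{12\rho}{c_1}\le\frac12.$$
On this event,
$$2\|\tilde\Sigma_n-\Sigma\|_\infty\le\tfrac12C\|\Sigma\|_\infty\rho\le\lambda\le\tfrac32C\|\Sigma\|_\infty\rho,$$
and Theorem 1 applies. ∎

### 5.4. Proof of Theorem 2

As in [11], we perturb the off-diagonal entries of an identity block. We replace the packing set and Fano's inequality by a standard second-moment change of measure; see [5] for bounds of this type.

Let $\gamma=1/(8\delta\sqrt n)$, so that $\gamma r\le1/8$. We may assume that the masks are observed, since this only enlarges the class of estimators. If $L_\epsilon$ is the likelihood ratio of a law $\mathbb P_\epsilon$ of the data with respect to a reference law $\mathbb P_0$, then by the Cauchy–Schwarz inequality
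$$\mathbb P_\epsilon(\mathcal A)^2\le\mathbb E_0(L_\epsilon^2)\,\mathbb P_0(\mathcal A)\quad\text{for every event }\mathcal A.\tag{5.2}$$
We use the convention $\operatorname{sign}(0)=1$.

*The case $r\ge2$.* Let $m=r(r-1)/2$. For $\epsilon\in\{-1,1\}^m$, let $G$ be the symmetric $r\times r$ matrix with zero diagonal and entries $\gamma\epsilon_{kl}$ for $k<l$. Then $\|G\|_2\le1/8$. Under $\mathbb P_\epsilon$, take $X$ Gaussian with covariance $\Sigma_\epsilon$ equal to $I_r+G$, padded with zeros. Under $\mathbb P_0$, use $I_r$ instead. Each $\Sigma_\epsilon$ has rank $r$, trace $r$ and spectral norm at most $9/8$.

Condition on the set $J\subset\{1,\dots,r\}$ of coordinates revealed in one observation, and let $G_J$ be the corresponding principal submatrix. After diagonalizing $G_J$, a one-dimensional Gaussian integral shows that the likelihood ratio of this observation has second moment
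$$\det(I-G_J^2)^{-1/2}\le\big(1-\|G_J\|_2^2\big)^{-1/2}\le1+\|G_J\|_2^2.$$
Each off-diagonal entry of $G$ is retained with probability $\delta^2$. By independence of the observations,
$$\mathbb E_0L_\epsilon^2\le(1+2m\gamma^2\delta^2)^n\le e^{m/32}.$$

Let $\mathcal A_\epsilon$ be the event that $\operatorname{sign}(\hat\Sigma_{kl})\ne\epsilon_{kl}$ for at most $m/4$ pairs $k<l\le r$. For fixed data and uniformly random $\epsilon$, Hoeffding's inequality bounds the probability of this by $e^{-m/8}$. Hence some $\epsilon$ satisfies $\mathbb P_0(\mathcal A_\epsilon)\le e^{-m/8}$, and (5.2) gives $\mathbb P_\epsilon(\mathcal A_\epsilon)\le e^{-3m/64}$.

Outside $\mathcal A_\epsilon$, the leading $r\times r$ block $E$ of $\hat\Sigma-\Sigma_\epsilon$ satisfies
$$r\|E\|_\infty^2\ge\|E\|_2^2>\frac{m\gamma^2}4\ge\frac{r^2}{1024\,\delta^2n}.$$
Since $\|\Sigma_\epsilon\|_\infty^2\,\mathbf r(\Sigma_\epsilon)\le9r/8$, both inequalities in (4.1) follow.

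*The case $r=1$.* The class $\mathcal P_1$ carries no tail condition, and we use discrete laws. Under $\mathbb P_\epsilon$, for $\epsilon\in\{-1,0,1\}$, let $X=(\xi,0,\dots,0)^\top$, where $\xi\in\{-1,0,1\}$ is symmetric and $\mathbb E\xi^2=q_\epsilon:=\delta(1+\epsilon\gamma)/2$. For $\epsilon=\pm1$,
$$\mathbb E_0L_\epsilon^2=\Big(1+\frac{\delta\gamma^2q_0}{1-q_0}\Big)^n\le(1+\delta^2\gamma^2)^n\le e^{1/64}.$$
One of the two events $\mathcal A_\epsilon=\{\operatorname{sign}(\hat\Sigma_{11}-q_0)=\epsilon\}$ has $\mathbb P_0$-probability at most $1/2$. For that $\epsilon$, (5.2) gives $\mathbb P_\epsilon(\mathcal A_\epsilon)\le(e^{1/64}/2)^{1/2}<e^{-3/64}$. Outside $\mathcal A_\epsilon$,
$$|\hat\Sigma_{11}-q_\epsilon|\ge q_0\gamma\ge\frac{q_\epsilon}{9\delta\sqrt n}.$$
The covariance matrix has rank one and norm $q_\epsilon$, so (4.1) holds again. ∎
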